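# Merging independent p\*-values and mid p-values: The factor of 2 shrinks to 1 + O(1/K)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single p\*-value, such as a mid p-value or a posterior predictive p-value, must be doubled to become a valid p-value. We show that this price disappears when $K$ independent p\*-values are merged, and we determine its exact leading term. The main result concerns independent random variables dominated in convex order by copies of a log-concave random variable. The largest probability that their sum reaches the upper $\alpha$-quantile of the dominating sum is
$$\alpha+\Big(\frac32+o(1)\Big)\frac{\varphi(z_\alpha)}{Kz_\alpha},$$
where $\varphi$ is the standard normal density and $z_\alpha$ is its upper $\alpha$-quantile. The leading term does not depend on the dominating distribution, and the expansion is uniform down to arbitrarily small $\alpha$. For Fisher's method applied to p\*-values, the worst inflation factor is $1+(3/4+o(1))/K$, and the correction needed in the chi-square critical value is $(3+o(1))/K$. Both constants are attained by iid mid p-values.

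## 1. Introduction

Many quantities that are reported as p-values are only less variable than a uniform random variable. Examples include mid p-values (Lancaster, 1952), posterior predictive p-values (Meng, 1994) and averages of dependent p-values. Wang (2020) unified them under the name *p\*-values*. Rejecting when a p\*-value is at most $\alpha$ can have type-I error $2\alpha$, and no more (Rüschendorf, 1982; Meng, 1994).

How to merge independent quantities of this kind is a question that goes back to Lancaster (1949). Wang (2020, Section 5.2) observed that the classic methods cannot be applied to p\*-values without some penalty, and left its size open. This paper determines the penalty for Fisher's method and for Edgington's sum of p-values.

The closest earlier results are those of Rubin-Delanchy and Lawson (2014) and Rubin-Delanchy, Heard and Lawson (2019). The latter paper gives finite-sample bounds, mainly of Chernoff type. These remain conservative for large $K$: at level $0.05$, the Chernoff critical value is about $2.45$ standard deviations instead of $1.645$. Both papers show that Fisher's method is eventually conservative for iid inputs, when their distribution and the level are fixed. Contador and Wu (2025) obtain asymptotically exact tests at a fixed level by moment matching, which uses the null distribution of every input.

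In probability theory, the standard passage from an ordering of generalized moments to an ordering of tails loses a constant factor such as $\mathrm e$ or $\mathrm e^2/2$ (Pinelis, 1998; Bentkus, 2004). For bounded summands, Fan, Grama and Liu (2015) reduce a factor of this type to $1+o(1)$ in a range of thresholds. Sums of independent variables under convex-order constraints also arise in Bayesian persuasion, where Jia, Wang and Xu (2026) prove approximation guarantees that are uniform over priors.

Our main result, Theorem 3.1, replaces the factor $\mathrm e$ by $1+O(1/K)$ and identifies the sharp constant. At a fixed level, convergence of the size to $\alpha$ can be obtained from the central limit theorem. What is new is the rate, which is faster than the Berry–Esseen rate, the exact constant, and the uniformity over all small levels. The summands need not be identically distributed, and they may be discrete.

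Section 4 treats merging methods. Theorem 4.1 gives the worst-case size of Fisher's method. It also shows that a very small amount of discreteness makes the uncorrected test valid. Proposition 4.3 shows that additive methods with a non-convex score, including Stouffer's, fail completely for mid p-values.

The proofs, collected in Appendix A, use several classic tools: exponential tilting, Esseen's (1945) lattice correction, and smoothing by band-limited majorants (Prawitz, 1972; Graham and Vaaler, 1981). The main new ingredient is Lemma A.4. It shows that a sum can oscillate at scale $h$ only if its summands have lost, on average, a variance of about $h^2/12$.

## 2. P\*-values, convex order, and constant-factor bounds

Throughout, $U,U_1,U_2,\dots$ are iid uniform on $[0,1]$. We write $\varphi$ and $\bar\Phi$ for the standard normal density and tail function, and $z_\alpha=\bar\Phi^{-1}(\alpha)$.

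We write $X\le_{\rm cx}Y$ if $\mathbb E\psi(X)\le\mathbb E\psi(Y)$ for all convex $\psi$ for which the expectations exist. We write $X\le_{\rm icx}Y$ if this holds for all increasing convex $\psi$.

A random variable $P$ is a *p\*-variable* if $-P\le_{\rm icx}-U$. If a test statistic $W$ has distribution function $F$, then its *mid p-variable* is $(F(W-)+F(W))/2$. This is a p\*-variable with mean $1/2$.

Let $G_K$ be the distribution function of $U_1\cdots U_K$. Fisher's combination of $P_1,\dots,P_K$ is
$$P_{\rm F}=G_K(P_1\cdots P_K).$$

The next proposition records the benchmark that we will improve. Part (i) is a known inequality (see Pinelis, 1998), and the other parts are elementary.

**Proposition 2.1.**

(i) *Let $Y_1,\dots,Y_K$ be independent with log-concave densities, and let $X_k\le_{\rm icx}Y_k$ be independent. Then $\mathbb P(\sum_kX_k\ge t)\le\mathrm e\,\mathbb P(\sum_kY_k\ge t)$ for all $t$ with $\mathbb P(\sum_kY_k\ge t)\in(0,1)$.*

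(ii) *For independent p\*-variables, $P_{\rm F}$ is a p\*-variable. Hence $\mathbb P(P_{\rm F}\le\alpha)\le2\alpha$.*

(iii) *Suppose that each $P_k$ is only required to be a p\*-variable conditionally on $P_1,\dots,P_{k-1}$. Then, for every $K$, the ratio $\mathbb P(P_{\rm F}\le\alpha)/\alpha$ can be arbitrarily close to $2$.*

By part (iii), no argument that also applies to sequentially generated p\*-values can remove the factor of 2. Independence has to be used in an essential way.

## 3. Sums of independent variables dominated in convex order

Let $Y_1,\dots,Y_K$ be independent with log-concave densities, and let $T=\sum_kY_k$. Define $t_\alpha$ by $\mathbb P(T\ge t_\alpha)=\alpha$. The *saddlepoint* is the unique $\theta$ satisfying
$$\frac{\mathrm d}{\mathrm d\theta}\log\mathbb E\,\mathrm e^{\theta T}=t_\alpha .$$
The *tilted law* of $Y_k$ has density proportional to $\mathrm e^{\theta x}$ times the density of $Y_k$.

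We say that the family is *$L$-balanced at level $\alpha$* if the standard deviations of the $K$ tilted laws differ by a factor of at most $L$. An iid family is $1$-balanced at every level. A normal family whose standard deviations differ by a factor of at most $L$ is $L$-balanced at every level.

**Theorem 3.1.** *Fix $\alpha_0\in(0,1/2)$ and $L\ge1$. As $K\to\infty$,*
$$\sup\,\mathbb P\Big(\sum_{k=1}^KX_k\ge t_\alpha\Big)=\alpha+\Big(\frac32+o(1)\Big)\frac{\varphi(z_\alpha)}{Kz_\alpha},\tag{1}$$
*where the supremum is over independent $X_k\le_{\rm icx}Y_k$. The term $o(1)$ is uniform over $\alpha\in(0,\alpha_0]$ and over all log-concave families that are $L$-balanced at level $\alpha$. The right-hand side is attained by lattice-valued variables $X_k\le_{\rm cx}Y_k$.*

The ratio $\varphi(z_\alpha)/(\alpha z_\alpha)$ is bounded on $(0,\alpha_0]$ and tends to $1$ as $\alpha\downarrow0$. Together with Proposition 2.1 (i), this gives, under the same assumptions and for every $K$,
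$$\mathbb P\Big(\sum_{k=1}^KX_k\ge t_\alpha\Big)\le\Big(1+\frac{C(\alpha_0,L)}K\Big)\alpha .$$
Far in the tail, the best factor is $1+(3/2+o(1))/K$.

The restriction $\alpha_0<1/2$ is needed. For symmetric $Y_k$, the constants $X_k=\mathbb EY_k$ reach $t_{1/2}$ with probability one.

The following heuristic explains the constant. Contract each $Y_k$ onto a lattice of mesh $h$, chosen so that the sum has an atom at $t_\alpha$. The atom gains as much probability as lowering the threshold by $h/2$. Each summand loses variance $h^2/12$, and the total loss acts like raising the threshold by $K\theta h^2/24$. The best mesh is $h=6/(K\theta)$, with a net shift of $3/(2K\theta)$. The theorem says that no other choice of distributions does better.

**Example 3.2.** The constant can be checked by counting. Let $P_1,\dots,P_K$ be iid uniform on $\{(j+1/2)/m:0\le j<m\}$. Take $n=N+K/2\le m$ with $N$ a nonnegative integer. Then
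$$\frac{\mathbb P(\sum_kP_k\le n/m)}{\mathbb P(\sum_kU_k\le n/m)}=\frac{m^{-K}\binom{N+K}K}{(n/m)^K/K!}=\prod_{j=1}^K\Big(1+\frac{j-K/2}n\Big).$$
For $n\sim K^2/6$, the logarithm of this ratio is $K/(2n)-K^3/(24n^2)+o(1/K)=(3/2+o(1))/K$.

## 4. Merging independent p\*-values and mid p-values

### 4.1. Fisher's method

In this subsection $t_\alpha=\chi^2_{2K,1-\alpha}/2$, so that $P_{\rm F}\le\alpha$ means $-\sum_k\log P_k\ge t_\alpha$. Contracting a uniform variable lowers the mean of its negative logarithm. For this reason, Fisher's method pays less than (1).

**Theorem 4.1.**

(i) *Fix $\alpha_0\in(0,1/2)$. As $K\to\infty$, uniformly in $\alpha\in(0,\alpha_0]$,*
$$\sup\,\mathbb P(P_{\rm F}\le\alpha)=\alpha+\Big(\frac32+o(1)\Big)\frac{\varphi(z_\alpha)}{Kz_\alpha}\cdot\frac{t_\alpha-K}{2t_\alpha-K},\tag{2}$$
*where the supremum is over independent p\*-variables. The same formula holds for the supremum over iid mid p-variables.*

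(ii) *Fix $\alpha\in(0,1/2)$. For each $K$, take independent p\*-variables with mean $1/2$, and let $d_K=\sum_k(1+\mathbb E\log P_k)$. If $\liminf Kd_K>6$, then $\mathbb P(P_{\rm F}\le\alpha)<\alpha$ for all large $K$. The constant $6$ cannot be lowered.*

A fixed non-uniform distribution has $d_K$ proportional to $K$. Thus, for $\alpha<1/2$, part (ii) contains the asymptotic result of Rubin-Delanchy et al. (2019, Theorem 3), under a requirement that is weaker by a factor of order $K^2$.

**Corollary 4.2.** *For independent p\*-variables, the following statements hold as $K\to\infty$.*

(i) *At a fixed level $\alpha<1/2$, the worst-case size of Fisher's test is $\alpha+(3/2+o(1))\varphi(z_\alpha)K^{-3/2}$.*

(ii) *The supremum of $\mathbb P(P_{\rm F}\le\alpha)/\alpha$ over all inputs and all $\alpha\in(0,\alpha_0]$ is $1+(3/4+o(1))/K$.*

(iii) *Consider the test*
$$\text{reject the null hypothesis}\iff-2\sum_{k=1}^K\log P_k\ge\chi^2_{2K,1-\alpha}+\frac aK .$$
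*If $a>3$, there is $K_0=K_0(a,\alpha_0)$ such that this test has size at most $\alpha$ for all $K\ge K_0$ and all $\alpha\in(0,\alpha_0]$. If $a<3$, its worst-case size exceeds $\alpha$ for each fixed $\alpha<1/2$ and all large $K$.*

At $\alpha=0.05$, the leading terms in (i) are $0.05+0.155K^{-3/2}$. The test in (iii) is deterministic, and it uses no knowledge of the null distributions or the supports of the inputs.

### 4.2. Other additive methods

Let $g$ be continuous and strictly decreasing on $(0,1)$, with $\mathbb E|g(U)|<\infty$. The additive test with score $g$ rejects when $\sum_kg(P_k)$ reaches the upper $\alpha$-quantile of $\sum_kg(U_k)$. Inputs above $1$ are truncated, and $g(1)=g(1-)$.

For a discrete statistic $W_k$, one may instead use the *mean-value score* $\mathbb E[g(V_k)\mid W_k]$, where $V_k$ is the randomized p-value of $W_k$ (Lancaster, 1949; Contador and Wu, 2025). This score is a deterministic function of the data.

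**Proposition 4.3.**

(i) *If $g$ is not convex, there is a mid p-variable whose iid copies make the additive test reject with probability tending to $1$, for each fixed $\alpha\in(0,1)$.*

(ii) *If $g$ is convex and $g(U)$ has a log-concave density, then the size under independent p\*-variables is at most the right-hand side of (1). Equality holds in the worst case for Edgington's score $g(p)=-p$.*

(iii) *If $g(U)$ has a log-concave density, then the test based on independent mean-value scores has size at most the right-hand side of (1), whether or not $g$ is convex.*

Hence Fisher's and Edgington's methods tolerate p\*-values. At $\alpha=0.05$, the leading terms for Edgington's method are $0.05+0.094/K$. Stouffer's, Pearson's and the logit methods do not tolerate p\*-values, but their mean-value versions are covered by part (iii).

## 5. Conclusion

The factor of 2 for a p\*-value comes from an atom at the rejection threshold. A sum of independent terms can keep such an atom only if essentially every term is coarsened, and coarsening reduces the upper tail. The balance between these effects gives the constant $3/2$ for all log-concave dominating distributions and all levels bounded away from $1/2$.

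We have not obtained numerical bounds on the $o(1)$ terms. In particular, $K_0$ in Corollary 4.2 is not explicit, and for a given $K$ the numerical guarantees proved here are those of Proposition 2.1. Explicit remainders and the exact worst case for small $K$ remain open.

## Appendix A: Proofs of all results

### A.1. Proofs of results in Section 2

*Proof of Proposition 2.1.* (i) Let $T=\sum_kY_k$ and $\alpha=\mathbb P(T\ge t)$. The tail of $T$ is log-concave, so there is $\lambda>0$ with $\mathbb P(T\ge x)\le\alpha\mathrm e^{-\lambda(x-t)}$ for all $x$. Replacing the $X_k$ by the $Y_k$ one at a time gives
$$\mathbb P\Big(\sum_kX_k\ge t\Big)\le\mathbb E(1+\lambda(T-t))_+=\lambda\int_{t-1/\lambda}^\infty\mathbb P(T\ge x)\,\mathrm dx\le\mathrm e\alpha .$$

(ii) The function $G_K$ is increasing and concave on $[0,\infty)$. For increasing concave $\psi$, the function $\psi(G_K(p_1\cdots p_K))$ is therefore increasing and concave in each argument. Replacing the $P_k$ by the $U_k$ one at a time gives $\mathbb E\psi(P_{\rm F})\ge\mathbb E\psi(U)$.

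(iii) Let $\alpha=G_K(x)$, let $P_k=U_k$ for $k<K$, and put $q=\min\{x/(U_1\cdots U_{K-1}),1/2\}$. Set $P_K=q$ if $U_K\le2q$, and $P_K=U_K$ otherwise. This is conditionally a mid p-variable, and $\mathbb P(P_{\rm F}\le\alpha)=\mathbb E[2q]=G_K(2x)$. Finally, $G_K(2x)/G_K(x)\to2$ as $x\downarrow0$. ∎

### A.2. A common setting for Theorems 3.1 and 4.1

We treat two cases together, and attach a parameter $b$ to each.

- **Case C.** The $Y_k$ are as in Theorem 3.1, $X_k\le_{\rm icx}Y_k$, and $b=0$.
- **Case F.** $Y_k=-\log U_k$, $X_k=-\log P_k$ for p\*-variables $P_k$, and $b=1$.

Let $S=\sum_kX_k$. In Case C, if $\mathbb EX_k<\mathbb EY_k$, replace $X_k$ by its maximum with the constant that makes the two means equal. This increases $S$, and a comparison of $\mathbb E(\cdot-a)_+$ on both sides of that constant shows that now $X_k\le_{\rm cx}Y_k$. In Case F, the same operation on $-P_k$ lets us assume $P_k\le_{\rm cx}U$. In particular, $0<P_k\le1$ almost surely.

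To prove uniform statements, it suffices to consider an arbitrary sequence of configurations with $K\to\infty$, and we may pass to subsequences freely. The constants $c,C>0$ depend only on $\alpha_0$ and $L$, unless stated otherwise.

**Normalization.** Let $\sigma^2$ be the average of the $K$ tilted variances. Subtract the tilted mean of $Y_k$ from both $X_k$ and $Y_k$, divide them by $\sigma$, and multiply $\theta$ and $b$ by $\sigma$. We keep the same letters. The threshold is now $0$. Put
$$\beta=\theta+b,\qquad z=\theta\sqrt K,\qquad\gamma=(2\pi K)^{-1/2}.$$
In Case F, the original saddlepoint is $\theta_0=1-K/t_\alpha$, and
$$\sigma=t_\alpha/K,\qquad\theta=\sigma\theta_0=\sigma-1,\qquad\beta=\sigma(1+\theta_0)=1+2\theta.\tag{3}$$

Let $M_k=\mathbb E\,\mathrm e^{\theta Y_k}$ and $M=\prod_kM_k$. Define
$$\nu_k(\mathrm dx)=M_k^{-1}\mathrm e^{\theta x}\,\mathbb P(Y_k\in\mathrm dx),\qquad\mu_k(\mathrm dx)=M_k^{-1}\mathrm e^{\theta x}\,\mathbb P(X_k\in\mathrm dx).$$
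Let $\nu$ and $\mu$ be the convolutions of the $\nu_k$ and of the $\mu_k$. Then $\alpha=MA$ and $\mathbb P(S\ge0)=MI$, where
$$A=\int_{[0,\infty)}\mathrm e^{-\theta y}\nu(\mathrm dy),\qquad I=\int_{[0,\infty)}\mathrm e^{-\theta y}\mu(\mathrm dy).$$

Fourier transforms are written as $\hat\mu(\xi)=\int\mathrm e^{i\xi x}\mu(\mathrm dx)$. The density $p_k$ of $\nu_k$ is log-concave, with mean $0$ and variance $\sigma_k^2\in[L^{-2},L^2]$, and $\sum_k\sigma_k^2=K$. We use the following standard properties of such densities:

- $p_k(x)\le C\mathrm e^{-c_0|x|}$ for a constant $c_0>0$, and $p_k$ has total variation at most $C$;
- $|\hat\nu_k(\xi)|\le\min\{\mathrm e^{-c\min(\xi^2,1)},\,C/|\xi|\}$;
- $\hat\nu_k(\xi)=1-\sigma_k^2\xi^2/2+O(|\xi|^3)$.

By Fourier inversion, the density $p$ of $\nu$ satisfies $\sqrt K\,p(\sqrt Kx)\to\varphi(x)$ uniformly in $x$. In particular, $p(0)\sim\gamma$.

**Lemma A.1.** *For large $K$, we have $z\ge c$. Moreover,*
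$$A\sim\mathrm e^{z^2/2}\bar\Phi(z)\asymp1/z,\qquad M\gamma/\theta\sim\varphi(z_\alpha)/z_\alpha .$$
*If $z\to\infty$, then $\alpha\to0$.*

*Proof.* If $\theta\le0$, tilting makes $T$ stochastically smaller. Then $\alpha\ge\nu([0,\infty))\to1/2$, contrary to $\alpha\le\alpha_0$. So $\theta>0$ for large $K$.

Suppose that $z$ is bounded. Then $M^{-1}=\prod_k\int\mathrm e^{-\theta x}\nu_k(\mathrm dx)=\mathrm e^{z^2/2+o(1)}$. The central limit theorem gives $A=\mathrm e^{z^2/2}\bar\Phi(z)+o(1)$, so $\alpha=\bar\Phi(z)+o(1)$. This excludes $z\to0$ and shows that $z-z_\alpha\to0$.

Suppose that $z\to\infty$. The local limit above gives $A\sim1/(z\sqrt{2\pi})$. Jensen's inequality gives $M\le1$, so $\alpha\to0$.

In both cases, $M\gamma/(\theta\alpha)=\gamma/(\theta A)\sim\varphi(z)/(z\bar\Phi(z))$. The last function is continuous and tends to $1$ at infinity, so $z$ may be replaced by $z_\alpha$. ∎

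It follows that $1\le\beta/\theta\le C\sqrt K$. By Lemma A.1 and (3), both (1) and (2) are equivalent to
$$\sup I=A+\Big(\frac32+o(1)\Big)\frac\gamma{K\beta}.\tag{4}$$

We now measure how much smaller $X_k$ is than $Y_k$. Let $\psi(x)=\int_0^{x_+}\mathrm e^{-br}\,\mathrm dr$, and define
$$w_k(a)=M_k^{-1}\mathrm e^{\theta a}\big(\mathbb E\psi(Y_k-a)-\mathbb E\psi(X_k-a)\big).$$
We have $w_k\ge0$, because $\psi(X_k-a)$ is convex in $X_k$ in Case C and convex in $P_k$ in Case F. From now on, $s=\theta+i\xi$.

**Lemma A.2.** *We have*
$$\hat\mu_k(\xi)=\hat\nu_k(\xi)-s(s+b)\hat w_k(\xi)\tag{5}$$
*and $(1+\theta^2)w_k(a)\le C\mathrm e^{-c|a|}$.*

*Proof.* Identity (5) follows from $\int\mathrm e^{sa}\psi(x-a)\,\mathrm da=\mathrm e^{sx}/(s(s+b))$ and Fubini's theorem.

Since $0\le\psi(x)\le x_+$,
$$w_k(a)\le\int_0^\infty r\mathrm e^{-\theta r}p_k(a+r)\,\mathrm dr .$$
If $\theta\ge c_0/2$, insert $p_k(a+r)\le C\mathrm e^{-c_0|a|/4}\mathrm e^{c_0r/4}$ to obtain the bound.

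If $\theta<c_0/2$, the same display gives the bound for $a\ge-1$. In Case F, $w_k(a)=0$ for $a\le-1$, because $\psi(X_k-a)$ is then affine in $P_k$. In Case C, equality of the means gives $\mathbb E\psi(Y_k-a)-\mathbb E\psi(X_k-a)\le\mathbb E(a-Y_k)_+$. Hence, for $a<0$,
$$w_k(a)\le\int_0^\infty r\mathrm e^{\theta r}p_k(a-r)\,\mathrm dr\le C\mathrm e^{-c_0|a|}.\qquad∎$$

We use the following measures of loss:
$$\delta_k=\int w_k,\qquad\Delta=\sum_k\delta_k,\qquad\varepsilon_k=\theta\beta\delta_k,\qquad\Lambda=\sum_k\varepsilon_k,\qquad\kappa=\beta\sqrt{K\Delta}.$$
By (5), $\mu_k$ has total mass $1-\varepsilon_k\le1$. We call the sequence of configurations *regular* if $\Lambda$ is bounded and $\Lambda/z^2\to0$.

### A.3. The main estimates

Fix $\xi_1\in(0,1]$ such that $|\hat\nu_k|\ge1/2$ on $[-\xi_1,\xi_1]$ for all $k$, and define the real number
$$J=\frac1{2\pi}\int_{|\xi|\le\xi_1}\frac{\hat\mu(\xi)}s\,\mathrm d\xi .$$

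**Lemma A.3** (low frequencies).

(i) *If $\Lambda$ is bounded, then for each fixed $u$,*
$$\hat\mu(u/\sqrt K)=\mathrm e^{-u^2/2}\prod_k(1-\varepsilon_kq)+o(1),\qquad q=\Big(1+\frac{iu}z\Big)\Big(1+\frac{iu}{\beta\sqrt K}\Big).$$

(ii) *For a regular sequence, the integrals of $\hat\mu/(2\pi)$ and of $|\hat\mu|/(2\pi)$ over $[-\xi_1,\xi_1]$ both equal $\gamma\big(\prod_k(1-\varepsilon_k)+o(1)\big)$.*

(iii) *If $\Lambda\to0$, then $J=A-\dfrac\gamma{K\beta}\big(\kappa^2+o(1+\kappa^2)\big)$.*

*Proof.* For $|\xi|\le\xi_1$, put $u=\xi\sqrt K$ and $\rho_k=s(s+b)\hat w_k/\hat\nu_k$. Then $\hat\mu=\hat\nu\prod_k(1-\rho_k)$. Since $s(s+b)=\theta\beta q$ and $|q|\le1+u^2/z^2$,
$$B:=\sum_k|\rho_k|\le2\Lambda(1+u^2/z^2).\tag{6}$$
Let $N=\sum_k\int_{|a|>K^{1/4}}|a|w_k(a)\,\mathrm da$. Lemma A.2 and $\beta^2\le CK\theta^2$ give $\beta^2N=O(K^{-10})$. Using $|\mathrm e^{i\xi a}-1|\le|\xi a|$ and $|1/\hat\nu_k-1|\le C|\xi|$, we obtain
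$$\sum_k\Big|\frac{\hat w_k}{\hat\nu_k}-\delta_k\Big|\le C|\xi|\,(K^{1/4}\Delta+N).\tag{7}$$

(i) For fixed $u$, (7) gives $\sum_k|\rho_k-\varepsilon_kq|\to0$. The sums $\sum_k|\rho_k|$ and $\sum_k|\varepsilon_kq|$ are bounded, and $\hat\nu(u/\sqrt K)\to\mathrm e^{-u^2/2}$. The claim follows.

(ii) Regularity gives $\Lambda|q-1|\to0$, so $q$ may be replaced by $1$ in (i). By (6), $|\hat\nu|\mathrm e^B\le C\mathrm e^{-cu^2}$ for large $K$. Since $|\hat\mu|\le|\hat\nu|\mathrm e^B$, dominated convergence applies.

(iii) We have $\prod_k(1-\rho_k)=1-\sum_k\rho_k+O(B^2\mathrm e^B)$, and we treat the three terms in turn.

The constant term contributes $A+O(\mathrm e^{-cK}/\theta)$ to $J$. Indeed, $A=(2\pi)^{-1}\int_{\mathbb R}\hat\nu(\xi)s^{-1}\,\mathrm d\xi$ and $\int_{|\xi|>\xi_1}|\hat\nu|=O(\mathrm e^{-cK})$.

The remainder contributes $O(\Lambda^2\gamma/\theta)=o(\beta\Delta\gamma)$.

The linear term contributes
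$$-\frac1{2\pi}\int_{|\xi|\le\xi_1}(\beta+i\xi)\,\hat\nu(\xi)\sum_k\frac{\hat w_k(\xi)}{\hat\nu_k(\xi)}\,\mathrm d\xi .$$
Since $\beta\ge c/\sqrt K$, (7) shows that replacing the sum by $\Delta$ changes this by $O(\beta K^{-1}(K^{1/4}\Delta+N))$. Dominated convergence gives
$$\frac1{2\pi}\int_{|\xi|\le\xi_1}\hat\nu\sim\gamma,\qquad\int_{|\xi|\le\xi_1}\xi\,\hat\nu(\xi)\,\mathrm d\xi=o(1/K)=o(\beta\gamma),$$
where the second estimate holds because $u\mathrm e^{-u^2/2}$ is odd.

Altogether, $J=A-(1+o(1))\beta\Delta\gamma+o(\gamma/(K\beta))$. It remains to note that $\beta\Delta=\kappa^2/(K\beta)$. ∎

The next lemma is the source of the sharp constant. For $\eta\in(0,1)$, define
$$h_\eta=\sqrt{24(1+2\eta)\Delta/K}+\frac\eta{K\beta}.$$

**Lemma A.4** (high frequencies). *For a regular sequence and fixed $\eta$, we have $h_\eta\to0$, $\beta h_\eta\to0$, and*
$$\int_{\xi_1\le|\xi|\le2\pi/h_\eta}|\hat\mu(\xi)|\,\mathrm d\xi=O(\mathrm e^{-cK}).$$
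*The constants here may depend on $\eta$.*

*Proof.* Write $h=h_\eta$. The first two claims follow from $\Delta/K\le\Lambda/z^2$ and $\beta^2\Delta/K\le C\Lambda/\sqrt K$, together with $\beta\ge c/\sqrt K$.

Call $k$ *good* if $\delta_k\le(1+\eta)\Delta/K$. By Markov's inequality, at least $\eta K/2$ indices are good. We claim that, for large $K$ and all good $k$,
$$|\hat\mu_k(\xi)|\le1-c\qquad\text{for }\xi_1\le|\xi|\le2\pi/h.\tag{8}$$

Fix such a $\xi$ and put $\ell=2\pi/|\xi|\ge h$. Choose $x_0$ so that $|\hat\mu_k(\xi)|=\int\cos(\xi(x-x_0))\,\mu_k(\mathrm dx)$. Consider the periodic function
$$\zeta(x)=1-8\,\mathrm{dist}(x-x_0,\ell\mathbb Z)^2/\ell^2 .$$
Since $\sin(\pi r)\ge2r$ on $[0,1/2]$, we have $\zeta(x)\ge\cos(\xi(x-x_0))$. The mean of $\zeta$ over a period is $1/3$. Moreover,
$$|\zeta|\le1,\qquad|\zeta'|\le8/\ell,\qquad\zeta''\ge-16/\ell^2,$$
where the last inequality holds in the sense of distributions because the kinks of $\zeta$ are convex.

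By (5), every trigonometric polynomial $\chi$ satisfies
$$\int\chi\,\mathrm d\mu_k=\int\chi\,\mathrm d\nu_k-\int\big(\chi''+(\theta+\beta)\chi'+\theta\beta\chi\big)w_k .$$
Apply this to the Fejér means of $\zeta$, which obey the same three bounds and converge uniformly to $\zeta$. Since $w_k\ge0$, we get
$$|\hat\mu_k(\xi)|\le\int\zeta\,\mathrm d\nu_k+\delta_k\Big(\frac{16}{\ell^2}+\frac{16\beta}\ell+\beta^2\Big).$$
The function $\zeta-1/3$ has a primitive bounded by $\ell$, and $p_k$ has bounded variation. Hence $\int\zeta\,\mathrm d\nu_k\le1/3+C\ell$. For good $k$, it follows that
$$|\hat\mu_k(\xi)|\le\frac13+C\ell+\frac{16\delta_k}{h^2}(1+\beta h)^2\le\frac13+C\ell+\frac23\cdot\frac{1+\eta}{1+2\eta}+o(1).$$
This proves (8) for $|\xi|\ge\xi_2$, where $\xi_2$ is a large constant depending on $\eta$.

For $\xi_1\le|\xi|\le\xi_2$, we use (5) and $\delta_k\le h^2$ to get
$$|\hat\mu_k(\xi)|\le|\hat\nu_k(\xi)|+(\beta+\xi_2)^2h^2\le\mathrm e^{-c}+o(1).$$
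This completes the proof of (8).

The range of integration can be very long, so we also need an integral bound. Plancherel's identity, Lemma A.2 and $1/h\le K\beta/\eta$ give, for every $k$,
$$\int_{|\xi|\le2\pi/h}|\hat\mu_k|^2\le C+C\Big(\frac{\beta+2\pi/h}\theta\Big)^4\le CK^6 .$$
In the product $\hat\mu=\prod_k\hat\mu_k$, apply the Cauchy–Schwarz inequality to two factors. Bound the remaining good factors by (8) and all other factors by $1$. This proves the lemma. ∎

**Proposition A.5.**

(i) *If $\liminf\Lambda>0$, then $\limsup I/A<1$.*

(ii) *If $\Lambda\to0$, then*
$$\frac{K\beta}\gamma(I-A)\le\sqrt6\,\kappa-\kappa^2+o(1+\kappa^2).$$

(iii) *Fix $\omega>0$. Suppose that $h=(\omega+o(1))/(K\beta)$, that $S\in h\mathbb Z$ almost surely, and that $\Delta\le(1+o(1))Kh^2/24$. Then*
$$\frac{K\beta}\gamma(I-A)\ge\frac\omega2-\frac{\omega^2}{24}+o(1).$$

*Proof.* We use the following theorem of Graham and Vaaler (1981). For every $\lambda>0$, there is an entire function of exponential type $2\pi$ which is real and integrable on $\mathbb R$, dominates $\mathrm e^{-\lambda x}\mathbf 1_{\{x\ge0\}}$ there, and has integral $1/(1-\mathrm e^{-\lambda})$.

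Consider a regular sequence and let $h=h_\eta$. Take $\lambda=\theta h$, which tends to $0$, and rescale. We obtain a continuous function
$$Q(y)=\mathrm e^{-\theta y}\mathbf 1_{\{y\ge0\}}+R(y),\qquad R\ge0,\qquad\int R=\frac h{1-\mathrm e^{-\theta h}}-\frac1\theta\sim\frac h2,$$
whose Fourier transform vanishes outside $[-2\pi/h,2\pi/h]$. Therefore,
$$I\le\int Q\,\mathrm d\mu=\frac1{2\pi}\int_{|\xi|\le2\pi/h}\Big(\frac1s+\hat R(-\xi)\Big)\hat\mu(\xi)\,\mathrm d\xi .$$
We have $|\hat R|\le\int R$ and $\mathrm e^{-cK}/\theta=o(\gamma/(K\beta))$. Lemmas A.3 (ii) and A.4 thus give
$$I\le J+\Big(\frac12+o(1)\Big)h_\eta\gamma+o\Big(\frac\gamma{K\beta}\Big).\tag{9}$$

(ii) The sequence is regular, and $K\beta h_\eta/2=\sqrt{6(1+2\eta)}\,\kappa+\eta/2$. Combine (9) with Lemma A.3 (iii), and let $\eta\downarrow0$.

(i) After passing to a subsequence, one of the following three situations holds.

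*First, suppose that $\Lambda\to\infty$.* Let $\Gamma$ index the $\lceil K/2\rceil$ largest $\varepsilon_k$. Bound $\mathbf 1_{\{y\ge0\}}$ by the increasing convex function $(1+\theta y)_+$, and replace $X_k$ by $Y_k$ for $k\notin\Gamma$. This is allowed because $X_k\le_{\rm icx}Y_k$ in both cases.

The convolution of the $\nu_k$ over $k\notin\Gamma$ is log-concave with variance at least $cK$, so its density is at most $C/\sqrt K$. Hence
$$I\le\frac C{\sqrt K}\prod_{k\in\Gamma}(1-\varepsilon_k)\int(1+\theta y)_+\mathrm e^{-\theta y}\,\mathrm dy\le\frac{C\mathrm e^{-\Lambda/2}}z=o(A).$$

*Second, suppose that $\Lambda$ has a finite positive limit and $z\to\infty$.* The sequence is regular and $A\sim\gamma/\theta$. By Lemma A.3 (ii), $J\le(\mathrm e^{-\Lambda}+o(1))\gamma/\theta$. Since $\theta h_\eta\to0$, (9) gives $I/A\le\mathrm e^{-\Lambda}+o(1)$.

*Third, suppose that $\Lambda$ and $z$ have finite positive limits,* which we denote by the same letters. Then $\theta\beta\to0$, and $\delta_k\le C$ by Lemma A.2, so $\max_k\varepsilon_k\to0$. Lemma A.3 (i) gives
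$$\hat\mu(u/\sqrt K)\to\begin{cases}\exp\big(-u^2/2-\Lambda(1+iu/z)^2\big)&\text{in Case C},\\ \exp\big(-u^2/2-\Lambda(1+iu/z)\big)&\text{in Case F}.\end{cases}$$
By Lévy's continuity theorem, the image of $\mu$ under $y\mapsto y/\sqrt K$ converges weakly to $\mathrm e^{-\Lambda}$ times a normal law.

In Case C, this law has mean $-2\Lambda/z$ and variance $\tau^2=1-2\Lambda/z^2$, which is necessarily nonnegative. In Case F, it has mean $-\Lambda/z$ and variance $1$. Neither law has an atom at $0$. Integrating $\mathrm e^{-zx}\mathbf 1_{\{x\ge0\}}$ gives
$$I\to\mathrm e^{z^2/2}\bar\Phi(z/\tau)\ \text{ in Case C},\qquad I\to\mathrm e^{z^2/2}\bar\Phi(z+\Lambda/z)\ \text{ in Case F},$$
with the first limit read as $0$ if $\tau=0$. Both limits are smaller than $\lim A=\mathrm e^{z^2/2}\bar\Phi(z)$.

(iii) Here $\kappa^2\le\omega^2/24+o(1)$, so $\Lambda=\theta\kappa^2/(K\beta)\to0$. Fourier inversion on $h\mathbb Z$ gives
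$$I=\frac1{2\pi}\int_{|\xi|\le\pi/h}\frac h{1-\mathrm e^{-hs}}\,\hat\mu(\xi)\,\mathrm d\xi .$$
On this range, $h/(1-\mathrm e^{-hs})=1/s+h/2+O(h^2|s|)$, and $h|s|\to0$ uniformly for $|\xi|\le\xi_1$. For small fixed $\eta$, we have $h_\eta\le2h$ eventually, so Lemma A.4 covers the rest of the range. By Lemma A.3 (ii),
$$I=J+\Big(\frac12+o(1)\Big)h\gamma+o\Big(\frac\gamma{K\beta}\Big).$$
Lemma A.3 (iii) completes the proof. ∎

Since $\sqrt6\,\kappa-\kappa^2$ has maximum $3/2$, parts (i) and (ii) prove the upper bound in (4) in both cases. For the lower bound, it remains to construct variables as in part (iii) with $\omega=6$.

### A.4. Proofs of results in Section 3

*Proof of Theorem 3.1.* Let $h=6/(K\theta)$, so that $h\to0$ and $\theta h\to0$. It suffices to construct, for each $k$, an $h\mathbb Z$-valued $X_k\le_{\rm cx}Y_k$ with
$$\delta_k=\frac{M_k-\mathbb E\,\mathrm e^{\theta X_k}}{\theta^2M_k}\le(1+o(1))\frac{h^2}{24},\tag{10}$$
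uniformly in $k$.

Let $f$ be the upper semicontinuous density of the normalized $Y_k$, with maximum $H$ at $x_0$. Every log-concave probability density satisfies
$$f(x)\le H\mathrm e^{1-H|x-x_0|}\tag{11}$$
(Devroye, 1984). If $\theta\le H/2$, then (11) and Jensen's inequality show that the tilted variance is at most $C/H^2$. Thus $H\le\max(2\theta,C)$ in all cases, and $hH\to0$.

We split $f$ into nonnegative pieces. Each piece will be replaced by a measure on $h\mathbb Z$ that has the same mass and is smaller in convex order. Two observations are needed.

First, such a replacement exists for any piece $f_*$ with $\int f_*\ge2h\sup f_*$. After normalization, the quantile function of $f_*$ has slope at least $2h$. So, for any split at a quantile, the conditional means of the lower and upper parts differ by at least $h$. Take the law on two consecutive points of $h\mathbb Z$ that has the same mean as $f_*$, and split $f_*$ according to its two weights. This lattice law is a contraction of the law of the two conditional means, and hence of $f_*$.

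Second, subtract the tangent of $\mathrm e^{\theta x}$ at any point $x_*$. This shows that the contribution of a replaced piece $f_*$ to $\delta_k$ is at most
$$\frac{\mathrm e^{\theta x_*}}{2M_k}\int(x-x_*)^2\mathrm e^{\theta|x-x_*|}f_*(x)\,\mathrm dx.\tag{12}$$

If all level sets $\{f>y\}$, $0<y<H$, have length at least $2h$, put $y_0=H$. Otherwise, since $1/H>2h$, continuity gives $y_0\in(0,H)$ with $\int(f-y_0)_+=2h(H-y_0)$. In both cases,
$$f=(f-y_0)_++\int_0^{y_0}\mathbf 1_{\{f>y\}}\,\mathrm dy,$$
and each level set in the integral is an interval of length at least $2h$.

If the cap $(f-y_0)_+$ is nonzero, the first observation applies to it. It is log-concave, so (11) bounds it by $H\mathrm e^{1-|x-x_0|/(2h)}$. By (12) with $x_*=x_0$, it contributes at most $Ch^3p_k(x_0)\le Ch^3$.

Next consider a level set with endpoints $l(y)<r(y)$. If it is shorter than $6h$, treat it as a single *end piece*. Otherwise, cut it at points of $h(\mathbb Z+1/2)$ into full cells of length $h$ and two end pieces with lengths in $[2h,3h)$. Replace each full cell by its center, and each end piece as in the first observation.

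By (12), a full cell contributes at most $(1+o(1))h^2/24$ times the integral of $\mathrm e^{\theta x}/M_k$ over that cell. Summing over cells and integrating over $y$, all full cells together contribute at most $(1+o(1))h^2/24$.

By (12) again, the end pieces together contribute at most
$$\frac{Ch^3}{M_k}\int_0^H\big(\mathrm e^{\theta l(y)}+\mathrm e^{\theta r(y)}\big)\,\mathrm dy=\frac{Ch^3}{M_k}\int\mathrm e^{\theta x}\,|\mathrm df(x)|\le Ch^3(1+\theta)=o(h^2).$$
Here we used $M_k^{-1}\mathrm e^{\theta x}\,\mathrm df=\mathrm dp_k-\theta p_k\,\mathrm dx$.

Convex order is preserved under mixtures, so the resulting law satisfies $X_k\le_{\rm cx}Y_k$ and (10). Proposition A.5 (iii) with $\omega=6$ now gives the lower bound in (4). ∎

### A.5. Proofs of results in Section 4

*Proof of Theorem 4.1.* (i) Only the lower bound remains. For $h'>0$, let the $P_k$ be iid copies of
$$P=\tfrac12(1+\mathrm e^{-h'})\,\mathrm e^{-jh'}\quad\text{on }\{\mathrm e^{-(j+1)h'}<U\le\mathrm e^{-jh'}\},\qquad j=0,1,\dots$$
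This is the mid p-variable of a geometric test statistic. Each cell is a rescaled copy of $(\mathrm e^{-h'},1]$. A Taylor expansion on that cell gives, uniformly in $\theta_0\in(0,1)$,
$$1-\frac{\mathbb EP^{-\theta_0}}{\mathbb EU^{-\theta_0}}=\theta_0(1+\theta_0)\frac{h'^2}{24}(1+O(h')),\qquad1+\mathbb E\log P=\frac{h'^2}{24}(1+O(h')).\tag{13}$$
The first quantity is $\varepsilon_k$. By (3), it follows that $\delta_k=(1+O(h'))h^2/24$, where $h=h'/\sigma$.

The variable $-\log P$ takes values in $m(h')+h'\mathbb Z$, where
$$m(h')=-\log\frac{1+\mathrm e^{-h'}}2=\frac{h'}2+O(h'^2).$$
Fix $\omega>0$ and put $h_*=\omega/(K(1+\theta_0))$. Let $h'$ run over $[h_*,(1+K^{-1/2})h_*]$. Since $t_\alpha\ge K$, the quantity $t_\alpha/h'$ varies by an amount of order at least $K^{3/2}$, while $Km(h')/h'=K/2+O(1)$. Hence $(t_\alpha-Km(h'))/h'$ is an integer for some $h'$ in this range.

For this choice, the normalized sum lies in $h\mathbb Z$, with $h=(\omega+o(1))/(K\beta)$. Proposition A.5 (iii) with $\omega=6$ proves (2).

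(ii) For fixed $\alpha$, Lemma A.1 shows that $z$ is bounded. Therefore $\theta_0\to0$, $\sigma\to1$ and $\beta\to1$. The function $p\mapsto p^{-\theta_0}+\theta_0(1+\theta_0)\log p$ is convex on $(0,1]$, and $P_k\le_{\rm cx}U$. Hence
$$\sigma\varepsilon_k=\mathbb EU^{-\theta_0}-\mathbb EP_k^{-\theta_0}\ge\theta_0(1+\theta_0)(1+\mathbb E\log P_k).$$
By (3), $\Delta\ge\sigma^{-3}d_K$, so $\liminf\kappa^2>6$. Then $\sqrt6\,\kappa-\kappa^2$ is at most a negative constant times $1+\kappa^2$ for large $K$. Proposition A.5 (i) and (ii), applied along subsequences, give $I<A$ for all large $K$.

For sharpness, use the construction above with $\omega<12$. The size exceeds $\alpha$ for large $K$, because $\omega/2-\omega^2/24>0$. By (13), $Kd_K\to\omega^2/24$, which can be arbitrarily close to $6$. ∎

*Proof of Corollary 4.2.* (i) Insert $t_\alpha-K\sim z_\alpha\sqrt K$ into (2).

(ii) The fraction $(t_\alpha-K)/(2t_\alpha-K)$ is less than $1/2$, and it tends to $1/2$ as $\alpha\downarrow0$ for each $K$. As $K\to\infty$, it tends to $0$ uniformly on $[\alpha_1,\alpha_0]$ for each $\alpha_1>0$. The claim follows from (2), because $\varphi(z_\alpha)/(\alpha z_\alpha)\to1$ as $\alpha\downarrow0$.

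(iii) We may assume $a\ge0$. Let $f_K$ be the Gamma$(K,1)$ density. Put $t'=t_\alpha+a/(2K)$, $\alpha'=\int_{t'}^\infty f_K$ and $\theta'=1-K/t'$. At the threshold $t'$, we have $M\gamma\sim\sigma f_K(t')$. So (3) and (4) show that the worst-case size is
$$\alpha'+\Big(\frac32+o(1)\Big)\frac{f_K(t')}{K(1+\theta')}.$$
Since $f_K$ decreases on $[K,\infty)$, we have $\alpha-\alpha'\ge af_K(t')/(2K)$. This proves the claim for $a>3$.

For fixed $\alpha$, we have $\theta'\to0$ and $\alpha-\alpha'=(a/2+o(1))f_K(t')/K$. This proves the claim for $a<3$. ∎

*Proof of Proposition 4.3.* (i) A continuous function is convex if its value at the midpoint of every interval is at most its average over that interval. So there is $[l,r]\subset(0,1)$ such that $g((l+r)/2)$ exceeds the average of $g$ over $[l,r]$.

Let $P=(l+r)/2$ if $l<U\le r$, and $P=U$ otherwise. This is a mid p-variable with $\mathbb Eg(P)>\mathbb Eg(U)$. By the law of large numbers, the critical value divided by $K$ tends to $\mathbb Eg(U)$, and the rejection probability tends to $1$.

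(ii) For increasing convex $\psi$, the function $\psi\circ g$ is decreasing and convex. Thus $g(P_k)\le_{\rm icx}g(U)$, and Theorem 3.1 gives the upper bound. For $g(p)=-p$, every $X\le_{\rm cx}-U$ equals $g(P)$ for the p\*-variable $P=-X$. The lower bound of Theorem 3.1 therefore applies as well.

(iii) Each $V_k$ is uniform on $[0,1]$, so Jensen's inequality gives $\mathbb E[g(V_k)\mid W_k]\le_{\rm cx}g(U)$. Apply Theorem 3.1. ∎
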